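\documentclass[10pt]{article}
\usepackage[a4paper, total={5.5in, 9.5in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\LL{\mathbb L}
\newcommand\HH{\mathbb H}
\newcommand\s{\sigma}
\newcommand\rt{\rtimes}
\newcommand\m{\mathfrak m}
\newcommand\cS{\mathcal S}
\newcommand\hra{\hookrightarrow}
\DeclareMathOperator{\Jord}{Jord}
\DeclareMathOperator{\cl}{cl}
\numberwithin{equation}{section}

\title{\Large\textbf{Representations of classical $p$-adic groups induced from arbitrary ladder and cuspidal representations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
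\maketitle

\begin{abstract}
Let $G_n$ be $Sp(2n,F)$ or the split group $SO(2n+1,F)$ over a $p$-adic field $F$. We prove that a representation of $G_n$ induced from a ladder representation and a cuspidal representation is always multiplicity free, and we parametrize its irreducible subquotients by diagrams of non-crossing arcs. No condition is imposed on the exponents. We also obtain the exact length, a sharp bound for it in terms of the number of segments, and the derivatives of all subquotients.
\end{abstract}

\section{\large Introduction}

Ladder representations of $p$-adic general linear groups were introduced in \cite{LM1}. They include the essentially square-integrable and the essentially Speh representations, and their Jacquet modules are again built from ladder representations \cite{KL}. For classical groups this raises the problem of decomposing $\pi_L\rt\s_c$, where $\pi_L$ is a ladder representation and $\s_c$ is cuspidal.

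Lapid and Tadi\'c \cite{LT} determined when $\pi_L\rt\s_c$ is reducible. Its composition series is known when $\pi_L$ has one segment \cite{MaT}. Bo\v snjak found it when all exponents of $\pi_L$ are at least $\frac12$ \cite{B1}, and later for essentially Speh representations under additional conditions \cite{B2}. For essentially Speh $\pi_L$, and with $\s_c$ replaced by a representation of Arthur type, the socle is described in \cite{At} and irreducibility is decided in \cite{BS}. Here we treat every ladder representation. The subquotients are specified by a unitriangular system of equations and by their derivatives. Unlike \cite{B1}, we do not give a closed formula for their Langlands data; see Remark \ref{remL}.

The proof has three parts. A deformation of the parameter of a graded Hecke algebra gives a filtration of $\pi_L\rt\s_c$. The classification of discrete series then separates the layers of these filtrations into irreducible pieces when all segments are long. Finally, Jacquet functors carry the result to all ladders. The device of shifting exponents far away and returning by Jacquet functors comes from M\oe glin's work on Arthur packets \cite{Moe}. Our arcs are a variant of the Temperley--Lieb diagrams that govern products of two minors \cite{RS} and of the cup diagrams of \cite{BrS}. For general linear groups, Gurevich \cite{Gu} proved that a product of two ladder representations is multiplicity free. We were also guided by the degenerate principal series of $U(t,t)$ \cite{Lee}. The last four references are not used in the proofs.

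Section \ref{s2} fixes notation and lists the results that we quote. The filtration is constructed in Section \ref{s3} and the combinatorics is developed in Section \ref{s4}. Section \ref{s5} deals with large exponents and Section \ref{s6} with the general case.

The main result is Theorem \ref{main}. We state here its numerical consequence. Let $\rho$ be a selfcontragredient irreducible cuspidal representation of a general linear group, let $\nu=|\det|_F$, and let $\LL$ be $\Z$ or $\frac12+\Z$. Let $\pi_L$ be the unique irreducible subrepresentation of
$$\delta([\nu^{a_1}\rho,\nu^{b_1}\rho])\times\ldots\times\delta([\nu^{a_t}\rho,\nu^{b_t}\rho]),$$
where $a_i\le b_i$ lie in $\LL$, $a_1<\ldots<a_t$ and $b_1<\ldots<b_t$. For a ladder representation supported on any other cuspidal line, the induced representation is irreducible by \cite[Theorem 1.2]{LT}. Let $\alpha_0\ge0$ be the point at which $\nu^{\alpha_0}\rho\rt\s_c$ reduces. Put $\alpha=\alpha_0$ if $\alpha_0\in\LL$, and $\alpha=\infty$ otherwise. For a finite set $Z\subset\LL$ write
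$$Z(z)=\#\{x\in Z: x\ge z\}.$$

Put $X=\{b_1,\ldots,b_t\}$ and $Y=\{-a_1,\ldots,-a_t\}$. Consider pairs $(O,C)$ of $t$-element sets with $O\cup C=X\cup Y$ and $O\cap C=X\cap Y$. Place an opening bracket at each point of $O\setminus C$ and a closing bracket at each point of $C\setminus O$, and match the brackets cyclically. Call $(O,C)$ \emph{compatible} with $(X,Y)$ if each matched pair consists of a point of $X$ and a point of $Y$. Set
\begin{equation}\label{hk}
h(y)=O(y)-C(y),\qquad m=\max_y h(y),\qquad \kappa(z)=O(z)+O(-z)-t .
\end{equation}
In particular $\kappa(\infty)=0$.

\begin{theorem}\label{intro}
The representation $\pi_L\rt\s_c$ is multiplicity free. Its length is
$$\sum_{(O,C)}\big(\kappa(\alpha)-m+1\big),$$
where the sum runs over the compatible pairs such that $\kappa(z)\ge h(y)$ for all $y,z\in\LL$ with $z$ in the closed interval between $\alpha$ and $|y|$.

The length is at most $(t+\frac32)\binom{2t}{t}-2^{2t-1}$ if $\alpha<\infty$, and at most $\frac1{t+1}\binom{2t}{t}$ if $\alpha=\infty$. These bounds are attained for all $t$, $\rho$ and $\s_c$.
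\end{theorem}

For $t=1,2,3$ the first bound is $3$, $13$, $58$. In the case treated in \cite{B1} the length is at most $t+1$.

\section{\large Preliminaries}\label{s2}

Throughout, $F$ is a finite extension of $\mathbb Q_p$, and $\rho$, $\s_c$, $\LL$, $\alpha_0$, $\alpha$ are as above. We have $2\alpha_0\in\Z$ by \cite[Section 3]{Xu}. The symbols $\times$ and $\rt$ denote normalized parabolic induction, $R(G)$ is the sum of the Grothendieck groups of the groups $G_n$, and $\mu^*$ is the sum of the Jacquet modules with respect to maximal parabolic subgroups, as in \cite{T1}. An element of $R(G)$ is \emph{effective} if it is the class of a representation, possibly zero.

We abbreviate $\delta([\nu^a\rho,\nu^b\rho])$ to $\delta[a,b]$ and call $a$ and $b$ the left and right ends of the segment $[a,b]$. The segment $[b+1,b]$ is empty. We use the subrepresentation form of the Langlands classification and write $L(\m)$ and $L(\m;\tau_0)$, where $\m$ is a multisegment and $\tau_0$ is tempered. Thus $L(\m;\tau_0)\hra L(\m)\rt\tau_0$.

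Every irreducible representation of a classical group considered below is a subquotient of some $\nu^{z_1}\rho\times\ldots\times\nu^{z_n}\rho\rt\s_c$ with $z_k\in\LL$. We call $n$ its \emph{degree} and the $z_k$, which are determined up to order and signs, its \emph{exponents}.

Let $X=\{b_1<\ldots<b_t\}$ and $Y=\{-a_1>\ldots>-a_t\}$ be subsets of $\LL$. If $a_i\le b_i+1$ for all $i$, let $\pi(X,Y)$ be the ladder representation with segments $[a_i,b_i]$. Otherwise put $\pi(X,Y)=0$. Then $\pi(X,Y)\neq0$ if and only if $X(z)+Y(-z)-t\ge0$ for all $z$, and in that case this number is the multiplicity of $\nu^z\rho$ in the cuspidal support. Put
$$I(X,Y)=\pi(X,Y)\rt\s_c\in R(G).$$

For $\tau\in R(G)$, the \emph{derivative} $D_z\tau$ is defined by requiring that $\nu^z\rho\otimes D_z\tau$ be the part of $\mu^*(\tau)$ with first factor $\nu^z\rho$. We put $D_z^{(k)}=D_z^k/k!$. If $z\in X$ and $z-1\notin X$, let $e_zX$ be the set obtained by replacing $z$ with $z-1$. Otherwise, terms containing $e_zX$ are zero. The structural formula \cite{T1} and \cite[Theorem 2.1]{KL} give
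\begin{equation}\label{DI}
D_zI(X,Y)=I(e_zX,Y)+I(X,e_zY).
\end{equation}
Together with \cite[Theorem 7.1]{Ze}, they also show the following.
\begin{enumerate}[label=(R),leftmargin=*]
\item If $L(\m)\otimes\tau\le\mu^*(I(X,Y))$, the multiset of right ends of $\m$ is contained in the multiset $X+Y$.
\end{enumerate}

We use three facts about derivatives. For (D1) see \cite[Section 3]{AM}, and for (D3) see \cite{Ja} or \cite[Theorem 5.11]{LM2}. Fact (D2) is immediate from the geometric lemma.
\begin{enumerate}[label=(D\arabic*),leftmargin=*]
\item Let $\tau$ be irreducible with $D_z^k\tau\ne0$ and $D_z^{k+1}\tau=0$, where $k\ge1$. Then $D_z^{(k)}\tau$ is a multiple of an irreducible $\tau'$, and $\tau\hra(\nu^z\rho)^{\times k}\rt\tau'$. If $z\ne0$, then $D_z^{(k)}\tau=\tau'$, and $\tau'$ determines $\tau$.
\item $D_z$ and $D_{z'}$ commute if $|z-z'|\ge2$. If $z\notin\{b,-a\}$, then $D_z(\delta[a,b]\rt\tau)=\delta[a,b]\rt D_z\tau$.
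\item If $r_z$ segments of $\m$ have right end $z$, then $L(\m)$ embeds in some $(\nu^z\rho)^{\times k}\times\pi'$ with $k\ge r_z-r_{z-1}$. Now let $[a,b]\in\m$. If $\m$ has no segment $[a',b-1]$ with $a'<a$, then $L(\m)$ embeds in some $\nu^b\rho\times\pi'$. If $\m$ has no segment $[a+1,b']$ with $b'>b$, then $L(\m)\hra L(\m')\times\nu^a\rho$, where $\m'$ arises by deleting $a$ from a segment with left end $a$.
\end{enumerate}

For tempered $\tau$, let $\Jord(\tau)$ be the multiset of those $p\in\LL$, $p\ge0$, for which $\rho\boxtimes S_{2p+1}$ is a summand of the Langlands parameter of $\tau$. Facts (J1) and (J2) below are part of the classification of Arthur, M\oe glin and Tadi\'c \cite{Ar,MT}, in the form given in \cite{Xu}. Fact (J3) is in \cite[Section 6]{T2}.
\begin{enumerate}[label=(J\arabic*),leftmargin=*]
\item For $z\ge0$, the number of elements $\ge z$ in $\Jord(\tau)$ exceeds the same number for $\s_c$ by the multiplicity of $z$ plus the multiplicity of $-z$ among the exponents of $\tau$. If $\alpha=\infty$, then $\Jord(\s_c)$ is empty and all multiplicities in $\Jord(\tau)$ are even. If $\alpha<\infty$, then $\Jord(\s_c)=\{p\in\LL:0\le p\le\alpha-1\}$, and $\tau$ is square-integrable exactly when $\Jord(\tau)$ is multiplicity free.
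\item A square-integrable $\tau$ is determined by $\Jord(\tau)=\{p_1<p_2<\ldots\}$ and by signs $\epsilon(p_k)=\pm1$. In each of the following cases $\tau\hra\theta\rt\tau'$, where $\tau'$ is square-integrable and the signs are retained. If none of the cases occurs, $\tau$ is cuspidal.
\begin{enumerate}[label=(\alph*)]
\item $p_k\ge1$ and $p_k-1\notin\Jord(\tau)$. Here $\theta=\nu^{p_k}\rho$, and $p_k$ is replaced by $p_k-1$.
\item $\epsilon(p_k)=\epsilon(p_{k+1})$. Here $\theta=\delta[-p_k,p_{k+1}]$, and both elements are removed.
\item $p_1=\frac12$ and $\epsilon(p_1)=1$. Here $\theta=\nu^{1/2}\rho$, and $p_1$ is removed.
\end{enumerate}
\item If $\tau$ is square-integrable, $z\in\LL$, $z\ge1$ and $z-1\notin\Jord(\tau)$, then $\nu^z\rho\rt\tau$ is irreducible.
\end{enumerate}
For $\alpha<\infty$ put $d(\tau)=\sum_k(-1)^k\epsilon(p_k)$, and add $\frac12$ to this sum if $\LL\ne\Z$. Steps (a) and (b) preserve $d$, and step (c) changes its sign. Hence
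\begin{equation}\label{defect}
d(\tau)=d(\s_c)=\pm\alpha\ \text{ if }\LL=\Z,\qquad \pm d(\tau)=d(\s_c)=\alpha\ \text{ if }\LL\ne\Z .
\end{equation}

If $X$ consists of consecutive elements of $\LL$ and $\pi(X,X)\neq0$, then $\pi(X,X)$ is a unitary Speh representation. We use the following consequence of \cite{Ar,Moe}; see \cite[Proposition 4.2]{At}.
\begin{enumerate}[label=(U),leftmargin=*]
\item For such $X$, the representation $I(X,X)$ is multiplicity free.
\end{enumerate}

Finally, let $\HH_n(c)$ be the graded Hecke algebra of type $B_n$. It is generated by the Weyl group $W_n=\langle s_1,\ldots,s_n\rangle$ and commuting elements $u_1,\ldots,u_n$, with
$$u_ks_k-s_ku_{k+1}=1\quad(k<n),\qquad u_ns_n+s_nu_n=2c,$$
and with $s_k$ commuting with the remaining $u_l$. By \cite{He} and \cite[Theorem B]{So}, our finite length representations of degree $n$ form a category equivalent to that of finite-dimensional $\HH_n(\alpha_0)$-modules with weights in $\LL^n$. The equivalence is compatible with parabolic induction and Jacquet functors, and the parameter $\alpha_0$ is forced by the case $n=1$. We normalize it so that $D_z$ is the generalized $z$-eigenspace of $u_1$. Representations of general linear groups correspond to modules over the subalgebra generated by $S_n$ and the $u_k$. In particular, $\delta[a,b]$ corresponds to a one-dimensional module on which $S_n$ acts trivially.

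\section{\large A filtration of $\pi_L\rt\s_c$}\label{s3}

In this section we prove the two results that need the Hecke algebra.

\begin{prop}\label{filt}
There are effective elements $I_j(X,Y)\in R(G)$, $j\in\Z$, such that:
\begin{enumerate}[label=(\roman*)]
\item $I(X,Y)=\sum_jI_j(X,Y)$;
\item $I_j(X,Y)\ne0$ if and only if $\pi(X,Y)\ne0$ and $t-Y(-\alpha)\le j\le X(\alpha)$;
\item $D_zI_j(X,Y)=I_j(e_zX,Y)+I_j(X,e_zY)$;
\item $I_j(X,Y)$ depends only on $\pi(X,Y)$ and on $r=j-t+Y(-\alpha)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\alpha=\infty$, take $I_0=I$ and $I_j=0$ for $j\ne0$. Let $\alpha<\infty$, and let $\pi=\pi(X,Y)\ne0$ have degree $n$. We work over $\mathbb C((\lambda))$ and put $c=\alpha+\lambda$. Let $\pi_\lambda$ be the module $\pi$ with every $u_k$ replaced by $u_k+\lambda$, and let $M=M(X,Y)$ be the $\HH_n(c)$-module induced from it. The weights of $M$ arise from those of $\pi_\lambda$ by changing the signs of a final string of entries and shuffling. Their entries lie in the disjoint sets $\LL+\lambda$ and $\LL-\lambda$. Let $M^r$ be the sum of the weight spaces in which at least $r$ entries equal $-c$. We claim that $M^r$ is a submodule.

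The intertwiners $\phi_k=s_k-(u_k-u_{k+1})^{-1}$ and $\phi_n=s_n-cu_n^{-1}$ satisfy the braid relations, and $\phi_n^2=1-c^2u_n^{-2}$. The weights of $\pi$ have multiplicity one by \cite{KL}, so $\pi_\lambda$ has a basis of eigenvectors $v$. If $w$ has minimal length in $wS_n$, the denominators in $\phi_w$ are of the form $u_k$ or $u_k+u_l$, and these do not vanish on $v$. So the vectors $\phi_wv$ are defined and form an eigenbasis of $M$.

The action of $S_n$ preserves the multiset of entries of a weight. Therefore it suffices to show that $\phi_n$ kills $\phi_wv$ when the last entry of its weight is $-c$. In that case $w$ has changed the sign of this entry, so $s_nw<w$ and
$$\phi_n\phi_wv=\phi_n^2\phi_{s_nw}v=0 .$$
This proves the claim.

Choose a stable $\mathbb C[[\lambda]]$-lattice in $M^r/M^{r+1}$, and let $I_j(X,Y)$ be the class of its reduction modulo $\lambda$, where $r=j-t+Y(-\alpha)$. By the Brauer--Nesbitt theorem this class does not depend on the lattice. Properties (i) and (iv) follow. The quotient $M^r/M^{r+1}$ is non-zero exactly when $r$ lies between $0$ and the multiplicity $X(\alpha)+Y(-\alpha)-t$ of $\nu^\alpha\rho$ in $\pi$. This is (ii).

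By the geometric lemma, the eigenspaces of $u_1$ in $M$ for $z+\lambda$ and $z-\lambda$ are the $\HH_{n-1}(c)$-modules $M(e_zX,Y)$ and $M(X,e_zY)$. Removing the first entry of a weight lowers $r$ only in the second case with $z=-\alpha$. Then $Y(-\alpha)$ also drops by one, so $j$ is unchanged. Reduction modulo $\lambda$ gives (iii).
\end{proof}

\begin{lemma}\label{theta}
Let $\alpha$ be a positive integer. There is a square-integrable representation $\Theta$ with
$$\Jord(\Theta)=\{0,\ldots,\alpha-1\}\cup\{\alpha+1,\ldots,3\alpha\}$$
and $D_z\Theta=0$ for $z\ne\alpha+1$, which is not a subquotient of $\pi\rt\s_c$ for any ladder representation $\pi$ with fewer than $2\alpha$ non-empty segments.
\end{lemma}

\begin{proof}
Let $V$ be the irreducible $S_n$-module attached to the rectangle with $2\alpha$ rows and $2\alpha+1$ columns. Let $s_n$ act on it by $1$, and let $u_k$ act by $\alpha+\sum_{l>k}(k\,l)$. This defines an irreducible $\HH_n(\alpha)$-module $\Theta$. Its weights are read from the standard tableaux of the rectangle. Each begins with $\alpha+1$ and is a shuffle of the decreasing sequences $(\alpha+k,\ldots,-\alpha+k)$ for $1\le k\le2\alpha$. All partial sums are positive, so $\Theta$ is square-integrable by Casselman's criterion. Fact (J1) gives $\Jord(\Theta)$.

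The restriction of $\pi\rt\s_c$ to $W_n$ is induced from the restriction of $\pi$ to $S_n$. If it contains $\Theta$, then $\pi$ contains $V$. But $\pi$ is a subquotient of the product of its segments, which restricts to a permutation module of $S_n$. By Young's rule, $\pi$ has at least $2\alpha$ non-empty segments.
\end{proof}

\section{\large Symbols}\label{s4}

A \emph{configuration} is a function $\omega:\LL\to\{0,1,2\}$ with sum $2t$. We regard it as a multiset of \emph{single} and \emph{double} points. A \emph{colouring} of $\omega$ is a pair $(X,Y)$ of $t$-element sets with $X+Y=\omega$. The \emph{gap} $z$ is the space between $z-1$ and $z$. Put
$$N(z)=\sum_{x\ge z}\omega(x),\qquad f(z)=N(z)+N(-z)-2t .$$
If $I(X,Y)\ne0$, then $f(z)$ is the multiplicity of $z$ plus that of $-z$ among its exponents. We therefore call $\frac12\sum_zf(z)$ the \emph{degree} of $\omega$.

A \emph{symbol} on $\omega$ is a triple $\xi=(O,C,i)$, where $(O,C)$ is a colouring and $i\ge0$ is an integer. Its single points carry brackets, matched cyclically as in the introduction. An \emph{arc} is the interval of the circle $\LL\cup\{\infty\}$ that runs to the right from an opening bracket to its partner. Any two arcs are nested or disjoint, and every system of arcs with this property comes from its own brackets. An arc is \emph{outer} if it passes through $\infty$, and \emph{inner} otherwise. For example, the word $)\,(\,)\,($ has one arc of each kind. In the notation \eqref{hk} there are $m$ outer arcs, and
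$$H(y)=m-h(y)$$
arcs pass over the gap $y$.

If $(O,C)$ is compatible with a colouring $(X,Y)$, the \emph{level} of $\xi$ with respect to $(X,Y)$ is $i$ plus the number of outer arcs whose opening bracket lies in $X$. Let $\Xi_j(X,Y)$ be the set of compatible symbols of level $j$.

\begin{lemma}\label{uni}
For each configuration $\omega$ there is a unique family of elements $\Lambda_\xi\in R(G)$, indexed by the symbols on $\omega$, such that
\begin{equation}\label{system}
I_j(X,Y)=\sum_{\xi\in\Xi_j(X,Y)}\Lambda_\xi
\end{equation}
for all colourings $(X,Y)$ and all $j\ge0$. The same uniqueness holds with arbitrary left-hand sides.
\end{lemma}

\begin{proof}
Assign to $\xi=(O,C,i)$ the equation with $(X,Y,j)=(C,O,i)$. This is a bijection between unknowns and equations, and $\xi$ occurs in its own equation. Let $(O',C',i')$ be another symbol in that equation. Then $i'\le i$. If $i'=i$, its outer arcs all open in $Y=O$. In that case $O$ arises from $O'$ by replacing the left ends of some inner arcs with their right ends, so the sum of the elements of $O'$ is smaller than that of $O$. Hence the system is unitriangular.
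\end{proof}

We next compute $D_z\Lambda_\xi$. Let $\xi^z$ be the symbol obtained by interchanging the contents of the positions $z-1$ and $z$.

Suppose that $\xi'$ has single points at $z-1$ and $z$. We define a formal sum $\cl(\xi')$ of symbols which have no point at $z-1$ and a double point at $z$.
\begin{itemize}
\item If an inner arc joins $z-1$ and $z$, delete it to obtain $(O,C)$. Put $\cl(\xi')=2(O,C,i')$.
\item If an outer arc joins them, delete it and put $\cl(\xi')=(O,C,i')+(O,C,i'+1)$.
\item Otherwise replace the two arcs ending at $z-1$ and $z$ by one arc joining their other ends. It is their union if they are disjoint, and their difference if they are nested. Put $\cl(\xi')=(O,C,i'+1)$ if both arcs were outer, and $\cl(\xi')=(O,C,i')$ if not.
\end{itemize}
Let $[\cl(\xi'):\xi]$ denote the coefficient of $\xi$.

\begin{prop}\label{der}
Let $\xi$ be a symbol on $\omega$.
\begin{enumerate}[label=(\roman*)]
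\item If $k=\omega(z)-\omega(z-1)>0$, then $D_z^{(k)}\Lambda_\xi=\Lambda_{\xi^z}$ and $D_z^{k+1}\Lambda_\xi=0$.
\item Let $\omega(z-1)=\omega(z)=1$. If an inner arc joins $z-1$ and $z$, then $D_z\Lambda_\xi=\Lambda_{(O,e_zC,i)}$. Otherwise $D_z\Lambda_\xi=0$.
\item If $\omega(z-1)=0$ and $\omega(z)=2$, then $D_z\Lambda_\xi=\sum_{\xi'}[\cl(\xi'):\xi]\,\Lambda_{\xi'}$.
\item If $\omega(z-1)=2$ or $\omega(z)=0$, then $D_z\Lambda_\xi=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By the uniqueness in Lemma \ref{uni}, it suffices to check that both sides have the same sum over each $\Xi_j(X,Y)$. The sum of the left-hand sides is given by Proposition \ref{filt}(iii). Cases (i), (ii) and (iv) are then immediate.

For (iii) we must show that the number of sets among $\Xi_j(e_zX,Y)$ and $\Xi_j(X,e_zY)$ that contain $\xi'$ equals the number of terms of $\cl(\xi')$ in $\Xi_j(X,Y)$. The two colourings differ by exchanging the colours of $z-1$ and $z$. If these points are joined, both colourings are compatible with $\xi'$ or neither is. The two levels are equal for an inner arc and differ by one for an outer arc, as required.

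If the points are not joined, at most one of the colourings is compatible with $\xi'$. One of them is compatible exactly when $\cl(\xi')$ is compatible with $(X,Y)$. If exactly one of the two old arcs is outer, the new arc is outer and its opening bracket has the same colour. If both are outer, their opening brackets have different colours and the new arc is inner. If neither is outer, the new arc is inner. So the levels agree in each case.
\end{proof}

We call $\xi'$ a \emph{descendant} of $\xi$ if it appears in one of these formulas for a first derivative $D_z\Lambda_\xi$.

For $z\in\LL$, $z\ge0$, let $J_z$ be the set of gaps $y$ such that $z$ lies between $\alpha$ and $|y|$. Thus $J_z=\{|y|\le z\}$ for $z<\alpha$, $J_z=\{|y|\ge z\}$ for $z>\alpha$, and $J_\alpha=\LL$.

\begin{dfn}
The symbol $(O,C,i)$ is \emph{admissible} if
\begin{enumerate}[label=(\Alph*)]
\item $\kappa(z)\ge h(y)$ for all $z\ge0$ and $y\in J_z$;
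\item $t-O(-\alpha)\le i\le O(\alpha)-m$.
\end{enumerate}
\end{dfn}

Condition (B) implies (A) for $z=\alpha$. For $\alpha=\infty$ it says that $i=m=0$.

We need a second form of these conditions. For $z<\alpha$ let $P_z$ be the word formed by the brackets in $[-z,z-1]$. For $z>\alpha$ let $P_z$ consist of the brackets at points $\ge z$, followed by those at points $<-z$. Let $\ell(z)$ be the number of brackets that are unmatched within $P_z$, that is, whose arcs leave $P_z$. Then
$$\ell(z)=2\max_{J_z}h-h(z)-h(-z),\qquad 2\kappa(z)=f(z)+h(z)+h(-z).$$
With $w=2i+m$, admissibility therefore becomes
\begin{gather}
\ell(z)\le f(z)\qquad(z\ge0,\ z\ne\alpha),\label{A}\\
2t-N(-\alpha)+H(-\alpha)\le w\le N(\alpha)-H(\alpha).\label{B}
\end{gather}
In particular $f\ge0$ whenever $\omega$ carries an admissible symbol.

\begin{lemma}\label{up}
A symbol with an admissible descendant is admissible.
\end{lemma}

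\begin{proof}
Let $\xi'$ appear in the formula for $D_z\Lambda_\xi$. In passing from $\xi'$ to $\xi$, the number $N(z)$ increases by one and the other values of $N$ do not change. So it suffices to show that $H(y)\pm w$ does not increase for $y\ne z$, that $\ell(y)$ does not increase for $y\ne|z|$, and that $H(z)\pm w$ and $\ell(|z|)$ increase by at most one. This is clear in cases (i) and (ii) of Proposition \ref{der}, where one bracket crosses the gap $z$ or a pair $(\,)$ is inserted around it.

Consider case (iii). In $\xi$ no bracket separates the gaps $z-1$ and $z$, and in $\xi'$ exactly one does. So we may replace the gap $z$ by $z-1$ at a cost of at most one. It remains to treat gaps $y\ne z$ and words $P$ containing both or neither of $z-1$ and $z$.

If an outer arc is deleted, $H(y)$ drops by one and $w$ changes by one. In the other cases $w$ is unchanged and $H(y)$ does not increase. If $P$ contains neither point, every arc inside $P$ survives. If it contains both, a bracket can become unmatched only when one of the two fused arcs lies inside $P$ and the other leaves $P$. Then at most one bracket becomes unmatched, and one of the two deleted brackets was unmatched.
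\end{proof}

\begin{lemma}\label{down}
An admissible symbol of positive degree has an admissible descendant.
\end{lemma}

\begin{proof}
By (A), the number $\kappa(y)-h(y)=C(y)+O(-y)-t$ is non-negative for all $y$. So the ladder representation $\pi(C,O)$ is non-zero, and it has positive degree. Let $y$ be the right end of its first non-empty segment. Then
$$y\in C,\qquad y-1\notin C,\qquad \kappa(y)\ge h(y)+1 .$$
Replacing $C$ by $e_yC$ raises $h(y)$ by one and changes no other value of $h$ or $\kappa$.

Suppose that $(\omega(y-1),\omega(y))\ne(0,2)$. Then $h(y')>h(y)$ for $y'=y-1$ or $y'=y+1$, and this $y'$ lies in every $J_z$ with $y\in J_z$ and $z\ne|y|$. So $m$ is unchanged and $(O,e_yC,i)$ is an admissible descendant. The same argument applies when $(\omega(y-1),\omega(y))=(0,2)$ and $h(y')>h(y)$ for some $y'\in J_{|y|}$.

There remains the case in which $(\omega(y-1),\omega(y))=(0,2)$ and $h(y)$ is the maximum of $h$ on $J_{|y|}$.

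If $|y|\ne\alpha$, take the descendant $(e_yO,C,i)$. Condition (B) is unaffected and $h(y)$ drops by one. If $y\ne0$, then $\kappa(y)$ drops by one, which is allowed since $\kappa(y)\ge h(y)+1$. If $y=0$, then $\kappa(0)$ drops by two, which is allowed since $J_0=\{0\}$.

If $|y|=\alpha$, then $h(y)=m$ and $\kappa(\alpha)\ge m+1$. So the interval in (B) contains at least two integers. For the pair $(O,e_yC)$, an outer arc joins $y-1$ and $y$, the number $m$ is raised by one, and (A) is unaffected for $z\ne\alpha$. Both $(O,e_yC,i-1)$ and $(O,e_yC,i)$ are descendants whenever they are symbols, and at least one of them satisfies (B).
\end{proof}

\begin{lemma}\label{zero}
If $f=0$, there is exactly one admissible symbol $\xi_0$. We have $\Lambda_{\xi_0}=\s_c$, and $\Lambda_\xi=0$ for all other $\xi$. If $f(z)=0$ for $z\neq0$, $\omega(-1)=0$ and $\omega(0)=2$, then all admissible symbols have the same pair $(O,C)$.
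\end{lemma}

\begin{proof}
In both cases the single points form pairs $\{x,-1-x\}$ with $x\ge0$. For an admissible symbol, \eqref{A} and \eqref{B} show that the following words are balanced: the words $P_z$ with $f(z)=0$ and, if $f(\alpha)=0$, the two words into which the gaps $\pm\alpha$ cut the circle. Compare consecutive words. We find that $x$ and $-1-x$ are joined, by an inner arc if $x<\alpha$ and by an outer arc if $x\ge\alpha$. This determines $(O,C)$.

Let $f=0$. Then (B) says that $i$ is the number of double points $\ge\alpha$, and the resulting symbol $\xi_0$ is admissible. It lies in $\Xi_j(X,Y)$ exactly when $Y=-1-X$ and $j=X(\alpha)$. By Proposition \ref{filt}, $I_j(X,Y)$ equals $\s_c$ in this case and vanishes otherwise. Now apply Lemma \ref{uni}.
\end{proof}

\section{\large Subquotients of $\pi_L\rt\s_c$ for large exponents}\label{s5}

Call $\omega$ \emph{large} if all its points exceed $3\alpha_0+2t$. For such $\omega$, condition (A) follows from (B). Thus a symbol is admissible exactly when $0\le i\le t-m$ if $\alpha<\infty$, and exactly when $i=m=0$ if $\alpha=\infty$.

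Let $\cS(\omega)$ be the set of irreducible subquotients of the $I(X,Y)$, where $(X,Y)$ runs over the colourings of $\omega$. Each $\Lambda_\xi$ is an integral combination of elements of $\cS(\omega)$, and each element of $\cS(\omega)$ occurs in some $\Lambda_\xi$.

\begin{theorem}\label{far}
Let $\omega$ be large. Then $\Lambda_\xi$ is irreducible if $\xi$ is admissible and zero otherwise. Different admissible symbols on $\omega$ give different representations.
\end{theorem}

We first reduce to a few standard configurations.

\begin{lemma}\label{move}
Let $\omega$ be large, $\tau\in\cS(\omega)$ and $k=\omega(z)-\omega(z-1)>0$. Then $D_z^k\tau\ne0$. Consequently, the truth of Theorem \ref{far} for $\omega$ depends only on $t$ and the number of single points.
\end{lemma}

\begin{proof}
Choose $L(\m)\otimes\s_c\le\mu^*(\tau)$ with the largest sum of exponents. By (R), $\m$ has at most $2t$ segments. Let $x$ be the smallest point of $\omega$.

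Suppose that some left end of $\m$ is $\le-x$. Then there is a left end $a<-x+2t<-\alpha_0$ such that $a+1$ is not a left end. By (D3), a Jacquet module of $\tau$ contains some $\pi'\otimes\nu^a\rho\otimes\s_c$. Since $\nu^a\rho\rt\s_c$ is irreducible, it also contains $\pi'\otimes\nu^{-a}\rho\otimes\s_c$. This contradicts the choice of $\m$.

So no segment of $\m$ contains $-x$. As $f(x)=2t$, there are $2t$ segments, and their right ends form $\omega$. Now (D3) gives $D_z^k\tau\ne0$.

Let $\omega^z$ be obtained by interchanging the values at $z-1$ and $z$. By (D1) and \eqref{DI}, $D_z^{(k)}$ is a bijection from $\cS(\omega)$ to $\cS(\omega^z)$, and it takes $\Lambda_\xi$ to $\Lambda_{\xi^z}$. Any two large configurations with the same $t$ and the same number of single points are connected by such interchanges through large configurations.
\end{proof}

Fix consecutive elements $x_1<\ldots<x_{2t}$ of $\LL$ with $x_1>3\alpha_0+2t$. For $0\le k\le t$, let $\omega_k$ have single points $x_1,\ldots,x_k$ and $x_{2t-k+1},\ldots,x_{2t}$, and double points $x_{k+1},\ldots,x_t$.

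For $k\ge1$ we attach operators $E_1,\ldots,E_{2k-1}$ and $\Pi$ to $\omega_k$. For $r\ne k$ let $E_r=D_z$, where $z$ is the $(r+1)$-th single point. We call these operators \emph{lateral}. Put
$$E_k=(D_{x_{t+1}}\cdots D_{x_{2t-k+1}})(D_{x_t}\cdots D_{x_{k+1}}).$$
This operator moves the $k$-th single point past the double points and merges it with the next single point. It thus leads from $\omega_k$ to $\omega_{k-1}$. Finally put $\Pi=D_{-x_{2t}}\cdots D_{x_1-1}D_{x_1}$ if $\alpha<\infty$, and $\Pi=0$ if $\alpha=\infty$.

\begin{lemma}\label{ops}
Each of these operators takes $\tau\in\cS(\omega_k)$ either to zero or to an irreducible representation which determines $\tau$. If $\Pi\tau\ne0$, then $\tau\hra\delta[-x_{2t},x_1]\rt\Pi\tau$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item If an inner arc of $\xi$ joins the $r$-th and $(r+1)$-th single points, then $E_r\Lambda_\xi=\Lambda_{\xi'}$, where $\xi'$ has a double point instead of this arc. Otherwise $E_r\Lambda_\xi=0$.
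\item Let $\alpha<\infty$. If an outer arc of $\xi$ joins $x_1$ and $x_{2t}$, then $\Pi\Lambda_\xi=\Lambda_{\xi'}$, where $\xi'$ is obtained by deleting these two points. Otherwise $\Pi\Lambda_\xi=0$.
\end{enumerate}
In both cases $\xi'$ determines $\xi$, and $\xi'$ is admissible if and only if $\xi$ is.
\end{lemma}

\begin{proof}
The statements on $E_r$ follow from (D1) and Proposition \ref{der}.

If $\Pi\tau\ne0$, then $\tau\hra\pi'\rt\tau'$ with $\pi'$ and $\tau'$ irreducible, where $\pi'$ has exponents $-x_{2t},\ldots,x_1$, each occurring once. Since $D_z\tau=0$ for $z<x_1$, we get $\pi'=\delta[-x_{2t},x_1]$. As $f(x_{2t})=1$, the exponents $\pm x_{2t}$ do not occur in $\tau'$. The structural formula then gives $\Pi(\pi'\rt\tau')=\tau'$. So $\Pi\tau=\tau'$, and $\tau$ is the only subquotient of $\pi'\rt\tau'$ that $\Pi$ does not kill.

On $I_j(X,Y)$ the operator $\Pi$ moves the point $x_1$ to $-1-x_{2t}$. The result is zero if $x_1$ and $x_{2t}$ have the same colour. Otherwise these two points form an empty segment. Let $(X',Y')$ be the colouring with both points deleted. By Proposition \ref{filt}(iv), the result is $I_{j-1}(X',Y')$ if $x_{2t}\in X$, and $I_j(X',Y')$ if $x_{2t}\in Y$. Now (ii) follows from Lemma \ref{uni}. The last assertion holds because $i$ and $t-m$ are unchanged.
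\end{proof}

In particular there is no cancellation under these operators. If $\tau$ occurs in $\Lambda_\xi$ and $E\tau\ne0$, then $E\Lambda_\xi\ne0$. Call $\tau\in\cS(\omega_k)$ \emph{rigid} if it is killed by $\Pi$ and by all lateral operators. We regard every element of $\cS(\omega_0)$ as rigid.

\begin{lemma}\label{count}
The number of rigid elements of $\cS(\omega_t)$ is at most $t+1$ if $\alpha<\infty$, and at most $1$ if $\alpha=\infty$.
\end{lemma}

\begin{proof}
Let $\tau=L(\m;\tau_0)$ be rigid. The segments of $\m$ have the form $[-q,p]$ with $p<q$, and by (R) each $p$ is one of the $x_r$. We compare exponents using (J1). The numbers $p$, the numbers $q$ and $\Jord(\tau_0)$ together form the multiset $\{x_1,\ldots,x_{2t}\}+\Jord(\s_c)$. Hence $\Jord(\tau_0)=\Jord(\s_c)\cup S$, and each $x_r$ is exactly one of the following: a number $p$, called \emph{lower}; a number $q$, called \emph{upper}; or an element of $S$. We call $p$ and $q$ \emph{partners}. The representation $\tau_0$ is square-integrable. If $\alpha=\infty$, then $S$ is empty and $\tau_0=\s_c$.

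If $z\ge0$ and $z-1$ is not lower, then $\{z\}$ is linked to no segment of $\m$. So $\nu^z\rho$ commutes with $L(\m)$, and
\begin{equation}\label{comm}
D_z\tau_0\ne0\quad\Longrightarrow\quad D_z\tau\ne0 .
\end{equation}

\emph{Step 1: neighbouring points.} Let $z-1$ and $z$ both lie in the first half $\{x_1,\ldots,x_t\}$, or both in the second half $\{x_{t+1},\ldots,x_{2t}\}$. Then $D_z\tau=0$, which has the following consequences.
\begin{enumerate}[label=(\arabic*)]
\item If $z$ is lower, then $z-1$ is lower and has a larger partner. This is (D3).
\item If $z\in S$ and $z-1$ is not lower, then $z-1\in S$ and $\epsilon(z-1)=-\epsilon(z)$. This follows from \eqref{comm} and (J2).
\item If both points are upper, then $z-1$ has the larger partner. Otherwise (D3) and (J3) would give
$$\tau\hra L(\m')\times\nu^{-z}\rho\rt\tau_0\cong\nu^z\rho\times L(\m')\rt\tau_0 .$$
\item If $\alpha=\infty$, then $z-1$ and $z$ are not partners. Otherwise $\tau\hra L(\m')\times\delta[-z,z-1]\rt\s_c$, where $\m'$ consists of the other segments. The representation $\delta[-z,z-1]\rt\s_c$ is irreducible by \cite[Theorem 1.2]{LT}, so it is isomorphic to $\delta[-z+1,z]\rt\s_c$. Since $\nu^z\rho$ commutes with $L(\m')$, this gives $D_z\tau\ne0$.
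\end{enumerate}
So each half consists of lower points, then points of $S$ with alternating signs, then upper points. Within a half, partners decrease along the lower points and along the upper points.

If $\alpha=\infty$ and the first half contained an upper point, its last lower point and first upper point would be partners. This is excluded by (4). So the first half is lower, the second half is upper, and $\tau$ is unique.

Let $\alpha<\infty$ from now on. If two partners lay in different halves, then $x_1$ and $x_{2t}$ would be partners, giving $\Pi\tau\ne0$. So each half is closed under taking partners. The segments within a half are then determined by the number of its points in $S$.

\emph{Step 2: the signs.} For $0<z<\alpha$ we have $D_z\tau=0$, so $D_z\tau_0=0$ by \eqref{comm}. By (J2), the signs of $\tau_0$ on $\Jord(\s_c)$ alternate, and they begin with $-1$ if $\LL\ne\Z$. Let $d'$ be the contribution of $S$ to $d(\tau_0)$. It is even because $|S|$ is even. By \eqref{defect} there are two possibilities:
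\begin{itemize}
\item $d'=0$, and the signs on $\Jord(\s_c)$ are those of $\s_c$;
\item $\alpha$ is a positive integer and $d'=2d(\s_c)$.
\end{itemize}

Suppose that the second one holds. Use (J2)(b) to remove pairs from $S$ until the remaining signs alternate. Exactly $2\alpha$ points remain. Lower them to $\alpha+1,\ldots,3\alpha$ by (J2)(a). We obtain a square-integrable $\tau_1$ with $\Jord(\tau_1)=\Jord(\Theta)$, where $\Theta$ is as in Lemma \ref{theta}. For both representations the signs alternate on each of the two intervals of this set. The intervals contribute $\pm\alpha$ and $\pm2\alpha$ to $d$, and only one choice of signs gives $d(\s_c)$. Thus $\tau_1=\Theta$.

It follows that $\tau$ embeds in
$$\delta_1\times\ldots\times\delta_{t-\alpha}\times\nu^{z_1}\rho\times\ldots\times\nu^{z_s}\rho\rt\Theta,$$
where all $z_l$ are positive and the segment of each $\delta_l$ contains $-x_1$. By \eqref{DI}, $\Theta\le I(X',Y')$ for some $t$-element sets $X'$, $Y'$ which together have $t-\alpha$ elements below $-x_1$. The exponents of $\Theta$ have absolute value at most $3\alpha<x_1$. So these elements belong to $t-\alpha$ different empty segments. Then $\pi(X',Y')$ has at most $\alpha$ non-empty segments, contradicting Lemma \ref{theta}.

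Hence $d'=0$. Up to sign, each half contributes to $d'$ the number of its points in $S$. So both halves contain the same number $b$ of such points, and the first sign in $S$ determines all the others. Here $0\le b\le t$ and $b\equiv t\pmod2$. There are two choices for each $b>0$ and one for $b=0$, which makes $t+1$ in total.
\end{proof}

\begin{lemma}\label{detect}
Theorem \ref{far} holds for $\omega_0$. For $k\ge1$, no element of $\cS(\omega_k)$ is killed by all of $E_1,\ldots,E_{2k-1},\Pi$.
\end{lemma}

\begin{proof}
Let $k\ge1$. Every $\tau'\in\cS(\omega_{k-1})$ equals $E_k\tau$ for a unique $\tau\in\cS(\omega_k)$, which we call its lift. We claim that the lift of a rigid element is rigid.

Choose $\xi$ such that $\tau$ occurs in $\Lambda_\xi$. Then $E_k\Lambda_\xi\ne0$, so an inner arc of $\xi$ joins the two middle single points. By Lemma \ref{ops}, $E_{k\pm1}\tau=0$ if $k\ge2$, and $\Pi\tau=0$ if $k=1$. Any other lateral operator $D_z$ is also lateral for $\omega_{k-1}$, and neither $z$ nor $-z$ is an index in $E_k$. By (D1) and (D2), $D_z\tau\ne0$ would imply $D_z\tau'\ne0$.

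Finally, let $k\ge2$ and suppose that $\Pi\tau\ne0$. Then $\tau\hra\delta[-x_{2t},x_1]\rt\Pi\tau$, and the indices in $E_k$ lie in $[x_3,x_{2t-1}]$. So (D2) gives $\Pi\tau'=E_k\Pi\tau\ne0$, a contradiction. This proves the claim.

Let $X_0=\{x_1,\ldots,x_t\}$. The symbols on $\omega_0$ are the $\xi=(X_0,X_0,i)$, and $\Lambda_\xi=I_i(X_0,X_0)$. By Proposition \ref{filt}(ii), exactly $t+1$ of these classes are non-zero if $\alpha<\infty$, and exactly one if $\alpha=\infty$. By (U), their sum is multiplicity free. The iterated lifts of its subquotients are distinct rigid elements of $\cS(\omega_t)$. By Lemma \ref{count}, the non-zero $I_i(X_0,X_0)$ are therefore irreducible and distinct, and every rigid element of $\cS(\omega_t)$ is lifted from $\cS(\omega_0)$.

If $\tau\in\cS(\omega_k)$ were killed by all the operators, its iterated lift to $\cS(\omega_t)$ would be rigid and would not be lifted from $\cS(\omega_0)$. This is impossible.
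\end{proof}

\begin{proof}[Proof of Theorem \ref{far}]
The case $t=0$ is trivial. By Lemma \ref{move} it suffices to treat $\omega_k$. We use induction on $t$ and then on $k$, the case $k=0$ being Lemma \ref{detect}.

Let $k\ge1$, and let $E$ be one of $E_1,\ldots,E_{2k-1},\Pi$. By Lemma \ref{ops} and induction, $E\Lambda_\xi$ is zero or irreducible, and in the second case it determines $\xi$. If $\xi$ is not admissible, all $E\Lambda_\xi$ vanish. Then $\Lambda_\xi=0$ by Lemma \ref{detect}.

Let $\xi$ be admissible. Either an inner arc joins two consecutive single points, or all arcs are outer and $\alpha<\infty$. So $E\Lambda_\xi\ne0$ for some $E$. For each such $E$, exactly one irreducible $\tau_E$ occurring in $\Lambda_\xi$ is not killed by $E$, and its coefficient is $1$.

Let $E'$ be another such operator. The two operators remove different arcs of $\xi$, so their indices are at distance at least two and they commute. By Lemma \ref{ops} and Proposition \ref{der}, $EE'\Lambda_\xi=\Lambda_{\xi''}$ for an admissible symbol $\xi''$ on a large configuration. This is non-zero by induction. Thus
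$$EE'\tau_E=E'E\tau_E=E'E\Lambda_\xi\ne0,$$
and so $\tau_{E'}=\tau_E$. By Lemma \ref{detect}, no other irreducible representation occurs in $\Lambda_\xi$. Hence $\Lambda_\xi=\tau_E$, and $E\tau_E$ determines $\xi$.
\end{proof}

\section{\large The composition series of $\pi_L\rt\s_c$}\label{s6}

We now pass to arbitrary configurations. A highest derivative at $z=0$ need not be irreducible, and the next lemma is used to get around this.

\begin{lemma}\label{twice}
Let $\omega(z-1)=0$ and $\omega(z)=2$, and exclude the case $z=0$, $f(0)=2$. Let $\xi'$ be an admissible symbol in which $z-1$ and $z$ are joined by an arc, and such that $\cl(\xi')$ lives on $\omega$. Then $\xi^z$ is admissible for some term $\xi$ of $\cl(\xi')$.
\end{lemma}

\begin{proof}
In passing from $\xi'$ to $\xi^z$, the arc is deleted and $N(z)$ drops by one. No $\ell(y)$ increases. If $|z|\ne0,\alpha$, the word $P_{|z|}$ contains exactly one end of the arc, so $\ell(|z|)$ drops by one. If $z=0\ne\alpha$, then $\ell(0)=0$ and the new value of $f(0)$ is $f(0)-4$. This is non-negative because $f(0)$ is even, $f(0)-2\ge0$ and $f(0)\ne2$. So \eqref{A} holds.

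If the arc is inner, then $H(z)$ drops by one and $w$ is unchanged, so \eqref{B} holds. If it is outer, then $H(z)=0$ is unchanged, all other values of $H$ drop by one, and we may change $w$ by $+1$ or $-1$ as we choose. An end of the interval \eqref{B} moves inwards by one if its gap is $z$, and outwards by one otherwise. Both ends move inwards only if $z=\alpha=0$. Then the old interval has length $f(0)-2\ge2$, and its ends have the parity of $w$. So in every case one of the two choices satisfies \eqref{B}.
\end{proof}

\begin{theorem}\label{main}
Let $\omega$ be any configuration. The class $\Lambda_\xi$ is irreducible if $\xi$ is admissible and zero otherwise, and different admissible symbols on $\omega$ give different representations.

Consequently, for every ladder representation $\pi_L=\pi(X,Y)$ we have the multiplicity free decomposition
$$\pi_L\rt\s_c=\sum_\xi\Lambda_\xi\quad\text{in }R(G),$$
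where $\xi$ runs over the admissible symbols compatible with $(X,Y)$. The derivatives of these subquotients are given by Proposition \ref{der}.
\end{theorem}

\begin{proof}
Let $y_1\le\ldots\le y_{2t}$ be the points of $\omega$. Write each double point of $\xi$ as a pair $(\,)$, and place the resulting $2t$ brackets on a large configuration far to the right of $\omega$. Lower the first point to $y_1$, then the second to $y_2$, and so on. By Proposition \ref{der}(i) and (ii), this expresses $\Lambda_\xi$ as an iterated derivative of a class covered by Theorem \ref{far}. At each step $D_z^2$ vanishes. By (D1), $\Lambda_\xi$ is therefore a non-negative multiple of an irreducible representation.

If $f$ takes a negative value, all $\Lambda_\xi$ vanish and no symbol is admissible. Otherwise we use induction on the degree, starting from Lemma \ref{zero}. A non-zero effective class of positive degree has a non-zero derivative, and all terms in Proposition \ref{der} are effective. So $\Lambda_\xi\ne0$ exactly when $\xi$ has an admissible descendant. By Lemmas \ref{up} and \ref{down}, this happens exactly when $\xi$ is admissible.

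Now let $\Lambda_\xi=a\tau$ and $\Lambda_\eta=b\tau$, where $\xi$ and $\eta$ are symbols on $\omega$, $\tau$ is irreducible and $a,b\ge1$. We must show that $a=1$ and $\eta=\xi$. Choose $z$ with $D_z\tau\ne0$, taking $z\ne0$ if possible.

Suppose first that $(\omega(z-1),\omega(z))\ne(0,2)$, or that $D_z^2\tau\ne0$. By Proposition \ref{der}(i) or (ii), the highest derivative takes $\Lambda_\xi$ and $\Lambda_\eta$ to classes $\Lambda_{\xi'}$ and $\Lambda_{\eta'}$, where $\xi'$ and $\eta'$ determine $\xi$ and $\eta$. The induction hypothesis gives $a=1$ and $\eta=\xi$.

Suppose next that $(\omega(z-1),\omega(z))=(0,2)$ and $D_z^2\tau=0$, and that we are not in the case $z=0$, $f(0)=2$. By (D1), $D_z\tau$ is a multiple of one irreducible representation. By induction, the formulas for $D_z\Lambda_\xi$ and $D_z\Lambda_\eta$ then contain a single admissible symbol $\xi'$, the same for both. So $\xi$ and $\eta$ are terms of $\cl(\xi')$. The symbols $\xi^z$ and $\eta^z$ are not admissible, because $D_z^2\tau=0$. By Lemma \ref{twice}, the points $z-1$ and $z$ are not joined by an inner arc of $\xi'$. Hence $[\cl(\xi'):\xi]=1$, which gives $a=1$. If $\eta\ne\xi$, these would be the two terms arising from an outer arc, again contradicting Lemma \ref{twice}.

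In the remaining case $z=0$, $\omega(-1)=0$, $\omega(0)=2$ and $f(0)=2$. Then $f(1)=0$, so $\tau$ has the exponent $0$ once and no exponent $\pm1$. If the degree were larger than one, (D2) would give $D_{z'}\tau\ne0$ for some $z'\ne0$, contrary to the choice of $z$. So the degree is one. By Lemma \ref{zero}, $\xi$ and $\eta$ have the same pair $(O,C)$. Thus both contribute to $I(C,O)=\rho\rt\s_c$. This representation is multiplicity free, so $a=1$ and $\eta=\xi$.

The decomposition of $\pi_L\rt\s_c$ is the sum of the equations \eqref{system} over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
For a pair $(O,C)$ satisfying (A), condition (B) allows $\kappa(\alpha)-m+1$ values of $i$. This gives the length.

Writing double points as $(\,)$ embeds the pairs $(O,C)$ into the set of words with $t$ opening and $t$ closing brackets, and preserves $m$. By the reflection principle, $\binom{2t}{t-m}-\binom{2t}{t-m-1}$ of these words have $m$ outer arcs. Condition (B) forces $0\le i\le t-m$. So the length is at most
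$$\sum_{m=0}^t(t-m+1)\left(\binom{2t}{t-m}-\binom{2t}{t-m-1}\right)=\Big(t+\frac32\Big)\binom{2t}{t}-2^{2t-1}.$$
For $\alpha=\infty$ only $i=m=0$ is allowed, which gives $\frac1{t+1}\binom{2t}{t}$.

For equality take $X=\{x_2,x_4,\ldots,x_{2t}\}$ and $Y=\{x_1,x_3,\ldots,x_{2t-1}\}$ with the $x_r$ as in Section \ref{s5}. Every arc joins points whose indices have opposite parity. So all symbols are compatible, and all the symbols counted above are admissible.
\end{proof}

\begin{remark}
Let $a_1\ge\frac12$, as in \cite{B1}. The compatible pairs are those with
$$O=\{-a_1,\ldots,-a_k,b_{k+1},\ldots,b_t\},\qquad 0\le k\le t.$$
Condition (B) says that $i=0$, that $a_j\le\alpha$ for $j\le k$, and that $b_j\ge\alpha$ for $j>k$. In that case $\ell(z)$ is the number of segments containing $z$, so \eqref{A} holds. The length is therefore one more than the number of segments containing $\alpha$, in agreement with \cite[Theorem 1.1]{B1}.
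\end{remark}

\begin{remark}\label{remL}
Proposition \ref{der} and Theorem \ref{main} give all iterated derivatives of $\Lambda_\xi$. In particular, for $z\ne0$ they identify $\Lambda_\xi$ with the socle of an explicit representation $(\nu^z\rho)^{\times k}\rt\Lambda_{\xi'}$. The formulas of \cite{AM} for such socles then compute the Langlands data of $\Lambda_\xi$ recursively when $\LL\ne\Z$. For $\LL=\Z$ one also needs their $\delta[-1,0]$-derivatives and, if $\alpha=0$, a labelling of the two subquotients of $\rho\rt\s_c$. We have not obtained a closed formula for the outcome of this recursion.
\end{remark}

\end{document}
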